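\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Stek}{\operatorname{Stek}}
\newcommand{\Rob}{\operatorname{Rob}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tV}{\widetilde V}

\begin{document}

\title{Robin and Steklov spectral determination of plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every simply connected plane domain with real-analytic boundary is determined, among all smooth plane domains, by its Robin spectra for the parameters in any interval. It is likewise determined by the spectra of its Dirichlet-to-Neumann operators at all frequencies. No symmetry, convexity or genericity is assumed. We also prove that for an explicit residual class of smooth simply connected domains one eigenvalue is enough: the lowest Robin eigenvalue, known on any interval of parameters, determines the domain among all smooth plane domains.
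\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An eigenvalue problem that depends on a parameter has a whole family of spectra, and one may hope that the family carries more geometry than any one member. Gordon, Herbrich and Webb \cite{GHW} showed that for Riemannian manifolds the family still fails to determine the metric. Their examples, which include flat surfaces in $\R^3$, are Robin isospectral for every parameter and Steklov isospectral at every frequency. In the plane, however, they obtained examples only for mixed boundary conditions. This leaves the question whether two noncongruent plane domains can share all their Robin spectra. We show that they cannot if one of them is simply connected and analytic, and that a typical smooth simply connected domain does not even share its lowest eigenvalue curve with another domain.

\subsection{Robin and Steklov eigenvalue problems.}
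By a \emph{domain} we mean a bounded connected open set $\Omega\subset\R^2$ with $C^\infty$ boundary. Let $\Delta$ be the nonnegative Laplacian and $\nu$ the outward normal, and consider
\begin{equation}\label{eq.main}
\Delta u=\alpha u\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega.
\end{equation}
For fixed $\sigma\in\R$, the eigenvalues $\alpha_1(\sigma)<\alpha_2(\sigma)\le\cdots$ form the Robin spectrum $\Rob_\sigma(\Omega)$. For a fixed frequency $\alpha$ outside the Dirichlet spectrum, the eigenvalues $\sigma$ form the Steklov spectrum $\Stek_\alpha(\Omega)$, which is the spectrum of the Dirichlet-to-Neumann operator $\D_\alpha$. Spectra are counted with multiplicity.

\begin{thm}\label{thm.analytic}
Let $\Omega$ be a simply connected domain with real-analytic boundary, and let $\tO$ be any domain. Suppose that one of the following holds:
\begin{enumerate}
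\item $\Rob_\sigma(\tO)=\Rob_\sigma(\Omega)$ for all $\sigma$ in some open interval;
\item $\Stek_\alpha(\tO)=\Stek_\alpha(\Omega)$ for all $\alpha$ in some open interval of negative numbers.
\end{enumerate}
Then $\tO$ is congruent to $\Omega$.
\end{thm}

The frequency zero alone does not suffice. Hu, Shi and Tang \cite{HST} have constructed noncongruent, strictly convex, analytic domains with the same $\Stek_0$.

\subsection{The fundamental tone.}
Write $s$ for arclength and $\kappa$ for the curvature of $\partial\Omega$, positive for a disk. An \emph{oriented boundary point} is a point of $\partial\Omega$ together with a direction of travel. Its \emph{jet} is the sequence $(\kappa,\kappa',\kappa'',\dots)$ of arclength derivatives in that direction.

\begin{defn}
A simply connected domain $\Omega$ is \emph{jet-separated} if at each boundary point some $\kappa^{(i)}$ with $i\ge1$ is nonzero, and any two oriented boundary points with the same jet are related by an isometry of $\Omega$.
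\end{defn}

\begin{thm}\label{thm.tone}
Let $\Omega$ be a jet-separated simply connected domain whose boundary contains no real-analytic arc, and let $\tO$ be any domain. If the lowest Robin eigenvalues of $\Omega$ and $\tO$ agree for all $\sigma$ in some open interval, then $\tO$ is congruent to $\Omega$.
\end{thm}

The hypotheses on $\Omega$ hold on a residual set in the $C^\infty$ topology (Example~\ref{exa.generic}). Below the first Dirichlet eigenvalue, the lowest eigenvalue of $\D_\alpha$ is the function inverse to $\alpha_1$. So the lowest Steklov eigenvalue at small frequencies also determines these domains.

\subsection{Earlier work.}
The Dirichlet and Neumann spectra together do not determine a polygon \cite{GWW}, but the transplantation behind that example does not intertwine Robin Laplacians \cite{AEK}. Zelditch \cite{Z} and Hezari and Zelditch \cite{HZc} proved that analytic domains with a reflection or central symmetry, subject to nondegeneracy conditions, are determined within their class by the Dirichlet or Neumann spectrum. Ellipses of small eccentricity are determined among all smooth domains \cite{HZe}, and Hezari \cite{H} proved a Robin rigidity theorem for symmetric domains near the disk. Those results use one spectrum and rest on periodic billiard orbits. We use a varying parameter, and waves that travel along the boundary. This is what frees Theorem~\ref{thm.analytic} from all nondegeneracy conditions.

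For large $\sigma$ the low Robin eigenvalues are governed by a Schr\"odinger operator on the boundary with potential $-\sigma\kappa$; see Pankrashkin and Popoff \cite{PP} and Helffer and Kachmar \cite{HK}. Colin de Verdi\`ere \cite{CdV2} recovered a one-dimensional potential, under genericity assumptions, from two terms of the Bohr--Sommerfeld rule. Our proof of Theorem~\ref{thm.analytic} joins these two ideas. The additional work is to separate wells whose actions coincide, to allow degenerate critical points, and to treat a competitor that is only smooth.

The idea that one eigenvalue leads to others by analytic continuation in a coupling constant goes back to Bender and Wu \cite{BW}. For Theorem~\ref{thm.tone} we show that the continuation of $\alpha_1$ reaches infinitely many Steklov eigenvalues unless the boundary is analytic. This gives access to the asymptotic invariants of Lagac\'e and St-Amant \cite{LS}, and we then show that these invariants determine the curvature.

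\medskip
Section~\ref{sec.BS} proves Theorem~\ref{thm.analytic}. Section~\ref{sec.cont} carries out the continuation, and Section~\ref{sec.inv} completes the proof of Theorem~\ref{thm.tone}. Examples, and the cases left open, are in Section~\ref{sec.ex}. Throughout, a tilde refers to $\tO$, and
\[
V=-\kappa,\qquad \sigma=h^{-2},\qquad E=h^2(\alpha+\sigma^2).
\]

\section{The Bohr--Sommerfeld method}\label{sec.BS}

We first compare the Robin problem with the operator
\[
P_h=-h^2\partial_s(1-h^2V)\partial_s+V-\tfrac12h^2V^2
\]
on $L^2(\partial\Omega)$. The method is that of \cite{PP}, but we need one more term and uniformity in the index.

\begin{prop}\label{prop.eff}
Let $\Omega$ be any domain. Put $E_j(h)=h^2(\alpha_j(\sigma)+\sigma^2)$, and let $\mu_j(h)$ be the eigenvalues of $P_h$. For each $E_*$ we have $E_j(h)-\mu_j(h)=O(h^3)$ as $h\to0$, uniformly over those $j$ for which one of the two numbers is at most $E_*$.
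\end{prop}

\begin{proof}
Let $t$ be the distance to the boundary and $J=1-t\kappa$. For real $u$ supported in a collar $t<\delta$, put $v=J^{1/2}u$. Then $\|u\|^2=\iint v^2\,dt\,ds$, and the Robin form is
\[
q(u)=\iint\big(v_t^2+J^{-2}(v_s+\beta v)^2+Qv^2\big)\,dt\,ds-\int b\,v(s,0)^2\,ds,
\]
where $b=\sigma+\kappa/2$, $\beta=t\kappa'/(2J)$ and $Q=-\kappa^2/(4J^2)$. Extend $v$ by zero to all $t>0$, and extend $J,\beta,Q$ to be constant in $t\ge\delta$. About $Q$ we use only that it is bounded and equals $-\kappa^2/4+O(t)$.

Let $\psi=\sqrt{2b}\,e^{-bt}$ and write $v=f(s)\psi+g$, with $g(s,\cdot)\perp\psi(s,\cdot)$. The half-line Robin operator has ground state $\psi$ and is nonnegative on its orthogonal complement, so
\[
\int v_t^2\,dt-b\,v(s,0)^2\ge-b^2f^2,
\]
with equality if $g=0$. In $L^2(dt)$ we have $\|t\psi\|+\|\psi_s\|=O(\sigma^{-1})$, and
\[
\int J^{-2}\psi^2\,dt=1+\frac\kappa\sigma+O(\sigma^{-2}),\qquad
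\iint Qv^2=-\int\frac{\kappa^2}4f^2+O(\sigma^{-1}\|f\|^2+\|g\|^2).
\]
Next, $v_s+\beta v=f'\psi+g_s+r$ with $\|r\|\le C(\sigma^{-1}\|f\|+\|g\|)$. Since $\int\psi g_s\,dt=-\int\psi_sg\,dt$, the cross term $\iint J^{-2}f'\psi g_s$ is bounded by $C\sigma^{-1}\|f'\|(\|g_s\|+\|g\|)$. Absorb $\|g_s\|$ into $\|J^{-1}g_s\|^2$, and remove $r$ using $(x+r)^2\ge(1-\eta)x^2-\eta^{-1}r^2$ with $\eta=\sigma^{-3/2}$. For small $h$ this gives
\[
h^2\big(q(u)+\sigma^2\|u\|^2\big)\ge\langle P_hf,f\rangle-Ch^3\big(\|hf'\|^2+\|f\|^2\big)+\tfrac12\sigma\|g\|^2.
\]

For general $u$, localize with a fixed partition $\chi_1^2+\chi_2^2=1$, where $\chi_1$ is supported in the collar and equals $1$ near the boundary. The localization error changes $Q$ by $O(t)$, and the piece $\chi_2u$ contributes at least $\frac12\sigma\|\chi_2u\|^2$. In the other direction, the test functions $v=\chi_1f\psi$ give the upper bound $\langle P_hf,f\rangle+Ch^3(\|hf'\|^2+\|f\|^2)$, the errors from the cutoff being exponentially small. Since $\|hf'\|^2\le2\langle P_hf,f\rangle+C\|f\|^2$, the min-max principle finishes the proof.
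\end{proof}

Suppose now that $\partial\Omega$ is connected, and let $I\subset(\min V,\max V)$ be an open interval of regular values of $V$. For $E\in I$, the components of $\{V\le E\}$ are finitely many arcs that vary smoothly with $E$. We call each such family $w$ a \emph{well} over $I$, and set
\begin{equation}\label{eq.actions}
\begin{gathered}
S_0^w(E)=2\int_w(E-V)^{1/2}ds,\qquad G^w(E)=\int_wV'^2(E-V)^{-1/2}ds,\\
S_2^w(E)=-\frac1{12}\frac{d^2G^w}{dE^2}+\int_w\big(EV-\tfrac12V^2\big)(E-V)^{-1/2}ds.
\end{gathered}
\end{equation}
We recall the Bohr--Sommerfeld rule in the form that applies to $P_h$, whose Weyl symbol is $\xi^2+V-h^2(V\xi^2+\frac12V^2)+O(h^4)$.

\begin{thm}[\cite{HR,CdV1}]\label{thm.BS}
Locally in $I$, and with errors $O(h^4)$, the eigenvalues of $P_h$ are given with multiplicity by the union, over all wells $w$, of the solutions $E$ of
\[
h^{-1}S_0^w(E)+hS_2^w(E)\in\pi(2\Z+1).
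\]
\end{thm}

The contributions of the wells can always be told apart.

\begin{prop}\label{prop.wells}
Suppose that the simply connected domains $\Omega$ and $\tO$ have the same negative Robin eigenvalues for all large $\sigma$. Let $E$ be a regular value of $V$ and $\tV$ lying in both ranges. Then the multiset of pairs $(S_0^w(E),S_2^w(E))$ is the same for the two domains.
\end{prop}

\begin{proof}
Fix $a>0$ and $c\in\R$. By Dirichlet's approximation theorem there are integers $n\to\infty$ along which $nS_0^w/a\to0$ modulo $1$, for all wells of both domains. Put $x=(2n+1)\pi/a$ and $h^{-1}=x-c/x$. Then
\[
h^{-1}S_0^w+hS_2^w=(2n+1)\pi\,\frac{S_0^w}a+\frac{S_2^w-cS_0^w}x+O(h^3).
\]
If $S_0^w/a$ is an odd integer and $S_2^w=cS_0^w$, this is within $O(h^3)$ of $\pi(2\Z+1)$. Otherwise its distance from that set is at least a constant times $h$. Since $dS_0^w/dE>0$, the well contributes in the first case one eigenvalue of $P_h$ within $O(h^4)$ of $E$. In the second case it contributes none within a constant times $h^2$ of $E$.

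By Proposition~\ref{prop.eff}, the number of $E_j(h)$ within $h^{5/2}$ of $E$ is therefore eventually the number of wells with $S_0^w\in a(2\Z+1)$ and $S_2^w=cS_0^w$. So this number is the same for both domains. If the multisets differed, we could choose a pair $(S_0,S_2)$ of unequal multiplicities with $S_0$ maximal, and $a=S_0$, $c=S_2/S_0$ would give a contradiction.
\end{proof}

Let $w$ be a well over $I=(a,b)$. Its \emph{core} is the intersection of its arcs, a component of $\{V\le a\}$. Its \emph{end slopes} $p_\pm(E)$ are the values of $|V'|$ at the two ends of the arc at level $E$. In the following lemma, the argument for part (2) is Colin de Verdi\`ere's \cite{CdV2}.

\begin{lem}\label{lem.abel}
Let $w$ and $\widetilde w$ be wells over $I=(a,b)$ of smooth functions $V$ and $\tV$ whose critical points have finite order. Suppose that either \textup{(i)} both cores are points, or \textup{(ii)} the cores are the same interval of positive length, on which $V=\tV$.
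\begin{enumerate}
\item In case \textup{(ii)}, $S_j^w-S_j^{\widetilde w}=O((E-a)^\infty)$ for $j=0,2$.
\item In either case, if $S_j^w=S_j^{\widetilde w}$ on $I$ for $j=0,2$, then the unordered pairs of end slopes agree at every $E\in I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A=p_+^{-1}+p_-^{-1}-\widetilde p_+^{\,-1}-\widetilde p_-^{\,-1}$ and $B=p_++p_--\widetilde p_+-\widetilde p_-$. The cores cancel in \eqref{eq.actions}, so
\[
S_0^w-S_0^{\widetilde w}=2\int_a^E(E-v)^{1/2}A(v)\,dv,\qquad G^w-G^{\widetilde w}=\int_a^E(E-v)^{-1/2}B(v)\,dv.
\]
The difference of the last integrals in \eqref{eq.actions} is a similar integral of $A$.

In case (ii), $V-a$ and $\tV-a$ have the same nonzero Taylor series at each end of the core. They are thus the same power of two local coordinates that agree to infinite order. Hence $A$ and $B$ extend smoothly by zero to $v\le a$, which gives (1).

For (2), injectivity of the Abel transform gives $A=0$. Then $G^w-G^{\widetilde w}$ is affine, and it vanishes at $a$ because $B$ is bounded. Hence $B=c\sqrt{v-a}$. In case (ii), clearly $c=0$. In case (i), $p_\pm^2/(v-a)$ tends to the value of $2V''$ at the core. The identity $A=0$ shows that this value is the same for $\tV$, so again $c=0$. Two positive numbers are determined by their sum and the sum of their reciprocals.
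\end{proof}

We use two standard facts about analytic functions.
\begin{itemize}
\item[(a)] A smooth vector-valued function on an interval which at each point equals one of finitely many analytic functions equals one of them throughout. Indeed, distinct analytic graphs meet in a discrete set, and only to finite order.
\item[(b)] If $V$ is analytic, then $S_0^w$ and $S_2^w$ are analytic on $I=(a,b)$. Near $a$ they are finite sums of terms $F(x)(\log x)^k$, where $x=(E-a)^{1/N}$ and $F$ is meromorphic at $0$. This is the one-parameter case of the theorem on integrals of subanalytic functions in \cite{CLR}. In particular, two such functions that agree to infinite order at $a$ agree on $I$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm.analytic}]
The Robin eigenvalues can be arranged in analytic branches over $\sigma\in\R$, and the Steklov eigenvalues in analytic branches over $\alpha<0$ \cite[Chapter VII]{K}. Distinct branches, from either domain, meet at only countably many parameters. So agreement on an interval implies agreement of the branches with multiplicity. Under either hypothesis, the negative Robin eigenvalues therefore agree for all $\sigma$.

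Proposition~\ref{prop.eff} and Weyl's law for $P_h$ give $\int(E-V)_+^{1/2}ds=\int(E-\tV)_+^{1/2}ds$ for all $E$. By Abel inversion, the push-forward measures $V_*ds$ and $\tV_*ds$ are equal. In particular the total curvatures agree, so $\tO$ is simply connected. If $V$ is constant we are done, so assume that it is not.

For some $N$, the set $\{|V-E|<\varepsilon\}$ has length $O(\varepsilon^{1/N})$ for every $E$, and it has length $O(\varepsilon)$ if $E$ is a regular value of $V$. The same bounds hold for $\tV$. Hence the critical points of $\tV$ have finite order, so are finite in number, and its critical values are among the critical values $a_0<\dots<a_k$ of $V$.

We show by induction on $i$ that each monotone arc of $\tV$ over $I=(a_i,a_{i+1})$ has the form $V(\pm s+c)$. Such an arc is traced by one end of a well $\widetilde w$. By Proposition~\ref{prop.wells} and (a), there is a well $w$ of $V$ with the same $S_0$ and $S_2$ throughout $I$.

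If the core of $\widetilde w$ is a point, then $S_0\to0$ at $a_i$, so the core of $w$ is a point too. We are then in case (i) of Lemma~\ref{lem.abel}.

Otherwise, by induction, $\tV$ consists on its core of finitely many pieces $V(\pm s+c)$. These join smoothly, so by analyticity they form a single piece. Regarding both functions as periodic on $\R$, we may assume that $\tV=V$ on the core. The Taylor series at the ends show that this interval is also the core of a well $w'$ of $V$. By Lemma~\ref{lem.abel}(1), $S_j^{w'}$ agrees to infinite order at $a_i$ with $S_j^{\widetilde w}=S_j^w$. By (b), they agree on $I$. Replacing $w$ by $w'$, we are in case (ii).

In both cases Lemma~\ref{lem.abel}(2) and (a) show that each end slope of $\widetilde w$ equals one end slope $p$ of $w$ throughout $I$. The equation $\tV'=\pm p(\tV)$ determines the arc up to translation and reflection, and the induction is complete.

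Thus the smooth function $\tV$ consists of finitely many pieces $V(\pm s+c)$, hence of one. The two boundaries have the same curvature function and are congruent.
\end{proof}

\section{The continuation method}\label{sec.cont}

Let $\mathcal Z(\Omega)$ be the set of $(\alpha,\sigma)\in\C^2$ for which \eqref{eq.main} has a nonzero solution. The forms $\int_\Omega u\bar v$ and $\int_{\partial\Omega}u\bar v$ define Hilbert--Schmidt operators $K_1$ and $K_2$ on $H^1(\Omega)$. So $\mathcal Z(\Omega)$ is an analytic curve, the zero set of the entire function $\det_2(1-(\alpha+1)K_1-\sigma K_2)$.

The eigenvalue $\alpha_1(\sigma)$ is simple, hence real-analytic on $\R$, and its graph lies in an irreducible component $\mathcal C$ of $\mathcal Z(\Omega)$. As $\sigma\to-\infty$, the Robin eigenvalues increase to the Dirichlet eigenvalues. We denote the first of these by $\alpha_D$. By the identity theorem,
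\begin{equation}\label{eq.shared}
\alpha_1=\widetilde\alpha_1\text{ on an interval}\quad\Longrightarrow\quad\mathcal C\subset\mathcal Z(\tO)\ \text{ and }\ \alpha_D=\widetilde\alpha_D.
\end{equation}
For a disk, $\mathcal C$ consists of the radial modes and contains just one Steklov eigenvalue at each frequency. The next theorem shows that such behavior forces analyticity.

\begin{thm}\label{thm.sheets}
Let $\Omega$ be simply connected with perimeter $\ell$, and put $\xi_n=2\pi n/\ell$. If $\partial\Omega$ is not real-analytic, then infinitely many $n$ have the following property: for every $\alpha\in[-1,0]$ there is a $\sigma$ with $(\alpha,\sigma)\in\mathcal C$ and $|\sigma-\xi_n|<1/\ell$.
\end{thm}

\begin{proof}
Suppose that only finitely many $n$ have this property. Let $\mathcal H:L^2(\partial\Omega)\to L^2(\Omega)$ be harmonic extension, a compact operator, and let $\Delta_D$ be the Dirichlet Laplacian. The solution of $\Delta u=\alpha u$ with boundary value $g$ is $(1+\alpha(\Delta_D-\alpha)^{-1})\mathcal Hg$, and Green's formula gives
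\begin{equation}\label{eq.DN}
\D_\alpha=\D_0-\alpha\mathcal H^*\big(1+\alpha(\Delta_D-\alpha)^{-1}\big)\mathcal H.
\end{equation}
Recall also that $\D_0$ differs from $|D|=(-\partial_s^2)^{1/2}$ by a smoothing operator; see \cite{GPPS}.

\smallskip
\emph{Step 1: $\alpha_1$ extends holomorphically to a neighborhood of $\sigma=\infty$.}
Let $B$ be a disk centered at $\alpha_D$ whose closure contains no other Dirichlet eigenvalue. Choose a bounded connected open set $O\supset\partial B\cup[-1,0]$ whose closure avoids the Dirichlet spectrum. On $\overline O$, the difference $\D_\alpha-|D|$ is a norm-continuous family of compact operators. By a Neumann series, all large eigenvalues of $\D_\alpha$ lie in the disks $B_n=\{|\sigma-\xi_n|<1/\ell\}$, uniformly for $\alpha\in O$.

For large $n$ the projection $\mathcal C\cap(O\times B_n)\to O$ is therefore proper. A proper projection of an analytic curve to a connected open set is a finite branched covering, so this piece of $\mathcal C$ is either empty or maps onto $O$. By assumption it is empty for all large $n$.

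Thus $\mathcal C$ avoids $\partial B\times\{|\sigma|>R\}$ for some $R$, and $\mathcal C\cap(B\times\{|\sigma|>R\})$ is a finite branched covering of $\{|\sigma|>R\}$. For real $\sigma\ll0$ its fiber consists of $\alpha_1(\sigma)$ alone. The covering thus has degree one. It is the graph of a bounded holomorphic function $a(\sigma)$, which equals $\alpha_1(\sigma)$ for $\sigma\ll0$. This function is holomorphic at infinity, with value $\alpha_D$. It is not constant, so after enlarging $R$ we have $a(\sigma)\ne\alpha_D$ for finite $\sigma$.

\smallskip
\emph{Step 2: the eigenfunction is also holomorphic at infinity.}
Let $\varphi$ be the normalized positive Dirichlet ground state, and put $f=\partial_\nu\varphi=-\alpha_D\mathcal H^*\varphi$. By \eqref{eq.DN},
\[
\D_\alpha=A(\alpha)+\frac{\langle\,\cdot\,,f\rangle f}{\alpha-\alpha_D},
\]
where $A(\alpha)-\D_0$ is bounded, holomorphic near $\alpha_D$, and self-adjoint for real $\alpha$. Put $T(\sigma)=A(a(\sigma))-\sigma$. Since $a$ is a power series in $1/\sigma$ with real coefficients, $|\im a(\sigma)|\le C|\sigma|^{-2}|\im\sigma|$. After enlarging $R$ again, we therefore have
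\[
|\im\langle T(\sigma)g,g\rangle|\ge\tfrac12|\im\sigma|\,\|g\|^2.
\]
So $T(\sigma)$, which is Fredholm of index zero, is invertible for nonreal $\sigma$. By the analytic Fredholm theorem, $v(\sigma)=T(\sigma)^{-1}f$ is meromorphic on $\{|\sigma|>R\}$.

The operator $\D_{a(\sigma)}-\sigma$ has a kernel. For nonreal $\sigma$ this forces the kernel to be spanned by $v(\sigma)$, and
\begin{equation}\label{eq.secular}
\langle v(\sigma),f\rangle=\alpha_D-a(\sigma).
\end{equation}
Substituting $f=Tv$ and taking imaginary parts gives $\|v(\sigma)\|^2\le2C|\sigma|^{-2}$. Hence $v$ has no poles, and it is holomorphic at infinity with value $0$. Now let
\[
u_\sigma=-\big(1+a(\sigma)(\Delta_D-a(\sigma))^{-1}\big)\mathcal Hv(\sigma).
\]
This solves \eqref{eq.main} with $\alpha=a(\sigma)$. By \eqref{eq.secular}, its component along $\varphi$ is $(a(\sigma)/\alpha_D)\varphi$. Its orthogonal component is holomorphic at infinity and vanishes there. Thus, if $\mathrm M$ denotes the mean over the circle $\Sigma=\{|\sigma|=2R\}$,
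\begin{equation}\label{eq.mean}
\varphi=\mathrm M(u_\sigma),\qquad\partial_\nu\varphi=\mathrm M(\sigma u_\sigma)\ \text{ on }\partial\Omega.
\end{equation}
Here we used that $\sigma\mapsto u_\sigma$ is continuous from $\Sigma$ to $C^\infty(\overline\Omega)$, by elliptic regularity.

\smallskip
\emph{Step 3: \eqref{eq.mean} makes the boundary analytic.}
We use a version of Angenent's parameter trick \cite{A}. Pull everything back to the unit disk $\mathbb D$ by a Riemann map $\Phi$, and put $\omega=\log|\Phi'|$. Let $\mathcal G$ be the Dirichlet Green operator of $\mathbb D$, and $\mathcal H_0$ its harmonic extension operator. Let $\mathcal N(F,g)$ solve $(\Delta+1)u=F$ with $\partial_ru=g$. Define complex Banach spaces
\[
\mathcal X^m=H^m(\mathbb D)\times C(\Sigma;H^m(\mathbb D))\times H^m(\mathbb D).
\]
The triple $X=(\varphi,u,\omega)$ is a fixed point of the map $\mathcal F(\varphi,u,\omega)=(\hat\varphi,\hat u,\hat\omega)$ given by
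\begin{gather*}
\hat\varphi=\alpha_D\,\mathcal G(e^{2\omega}\varphi),\qquad
\hat u_\sigma=\mathcal N\big((1+a(\sigma)e^{2\omega})u_\sigma,\ \sigma e^\omega u_\sigma\big),\\
\hat\omega=\mathcal H_0\log\frac{\partial_r\hat\varphi}{\mathrm M(\sigma\hat u_\sigma)}.
\end{gather*}
The last equation is \eqref{eq.mean}. By Hopf's lemma its denominator does not vanish at $X$, and the quotient there is positive.

The spaces $H^2(\mathbb D)$ and $H^{5/2}(\partial\mathbb D)$ are Banach algebras. If the arguments of $\mathcal F$ lie in $H^2$, then $\hat\varphi\in H^4$ and $\hat u_\sigma\in H^3$. The quotient then lies in $H^{5/2}(\partial\mathbb D)$, so $\hat\omega\in H^3$. Hence $\mathcal F$ is holomorphic from a neighborhood of $X$ in $\mathcal X^2$ to $\mathcal X^3$.

Since $\mathcal F$ commutes with rotations, the rotates $X_t$ of $X$ are fixed points for small $t$. They therefore satisfy
\[
\frac d{dt}X_t=\partial_\vartheta X_t=\partial_\vartheta\mathcal F(X_t),
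\]
where $\vartheta$ is the polar angle. The right side is a holomorphic vector field on an open subset of $\mathcal X^2$, so $X_t$ is analytic in $t$. Thus $\omega|_{\partial\mathbb D}$ is analytic. It follows that $\log\Phi'$ continues across $\partial\mathbb D$, and $\partial\Omega$ is analytic.
\end{proof}

\section{Boundary invariants}\label{sec.inv}

\subsection{Waves along the boundary}
We need the eigenvalue expansion of \cite{LS} to all orders, in a form that displays the structure of its coefficients. Write the distance to the boundary as $h^2\tau$, and put $J=1+h^2\tau V$ and $\rho^2=V-E$. We seek a solution of \eqref{eq.main} of the form
\begin{equation}\label{eq.ansatz}
u=U\exp\Big(-\tau+h^{-1}\int^sY\,ds\Big),\qquad U=1+h^2W(s,\tau),\qquad Y=Y(s).
\end{equation}
The boundary condition holds if $W=O(\tau^2)$. With $L=\partial_\tau^2-2\partial_\tau$, the equation $\Delta u=\alpha u$ becomes
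\begin{equation}\label{eq.wkb}
LW+\big(J^{-1}(h\partial_s+Y)\big)^2U-\rho^2U+h^2J^{-1}\big(VW_\tau+\tau V^2U\big)=0.
\end{equation}
Let $\mathcal A=\mathbb Q[V,V',V'',\dots][\rho,\rho^{-1}]$, with $\partial_s\rho=V'/(2\rho)$. We write its monomials as
\[
M\rho^k,\qquad M=V^{n_0}V^{(d_1)}\cdots V^{(d_n)},\qquad d_i\ge1,\quad d=d_1+\dots+d_n,
\]
and call $m=n_0+n+d$ the \emph{weight}.

\begin{lem}\label{lem.formal}
Equation \eqref{eq.wkb} has a unique formal solution $Y=\sum_{j\ge0}h^jY_j$, $W=\sum_{j\ge1}h^jW_j$, with $Y_0=\rho$, $Y_j\in\mathcal A$ and $W_j\in\tau^2\mathcal A[\tau]$. It has the following properties.
\begin{enumerate}
\item There are finitely many terms of each weight, and $Y=\rho+\frac12h^2V\rho$ up to terms of weight at least $2$.
\item The monomials of $Y_j$ have $k=j+1-2m$, and those of $W_j$ have $k=j+2-2m$.
\item Each monomial of $Y_j$ has $j-d=2e$ for an integer $e\ge0$, and $n_0\le2e$. Those with $e=0$ sum to $R_j$, where $R=\sum h^jR_j$ solves $R^2+hR'=\rho^2$ with $R_0=\rho$.
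\end{enumerate}
\end{lem}

\begin{proof}
The operator $L$ maps $\tau^2\mathcal A[\tau]$ isomorphically onto a complement of $\mathcal A$ in $\mathcal A[\tau]$. At order $h^j$, equation \eqref{eq.wkb} expresses $LW_j+2\rho Y_j$ through earlier terms. This gives existence and uniqueness.

The terms of weight zero are $Y=\rho$ and $W=0$. Since $\partial_s$ raises the weight, the parts of weight $m\ge1$ satisfy an equation of the same kind: $LW_{(m)}+2\rho Y_{(m)}$ is a finite expression in parts of lower weight. For $m=1$ that expression is $2h^2\tau V\rho^2$. This proves (1).

For (2), give $V^{(i)}$ degree $i+1$, $\rho$ and $Y$ degree $\frac12$, $h$ degree $-\frac12$, and $W$ degree $1$. The equation is then homogeneous.

For (3), note that $h$ enters \eqref{eq.wkb} either through $h\partial_s$ or through an explicit $h^2$. At most two explicit factors $V$ occur for each explicit $h^2$. Setting the explicit $h^2$ to zero leaves $LW+Y^2+hY'=\rho^2$, whose solution is $W=0$, $Y=R$.
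\end{proof}

Let $\Gamma$ be a boundary component. For large $E$, take $\rho=i(E-V)^{1/2}$. By (2) there are convergent expansions
\begin{equation}\label{eq.cjm}
\frac1{|\Gamma|}\int_\Gamma Y_j\,ds=i\sum_{m\ge0}c_{j,m}E^{(j+1)/2-m}.
\end{equation}
By (1), for each $m$ only finitely many $c_{j,m}$ are nonzero. At fixed frequency we have $E=\sigma(1+\alpha\sigma^{-2})$, and the mean of $Y/(ih)$ becomes
\begin{equation}\label{eq.theta}
\Theta_\Gamma(\sigma,\alpha)=\sum_{m\ge0}\sigma^{1-m}\sum_jc_{j,m}(1+\alpha\sigma^{-2})^{(j+1)/2-m}.
\end{equation}
This is a formal series in $1/\sigma$ whose coefficients are polynomials in $\alpha$. The two terms displayed in (1) show that $\Theta_\Gamma=\sigma+O(\sigma^{-1})$.

\begin{lem}\label{lem.asymp}
Let $\Omega$ be any domain and fix $\alpha\le0$. For each large $\sigma\in\Stek_\alpha(\Omega)$ there is a boundary component $\Gamma$ such that
\[
\Theta_\Gamma(\sigma,\alpha)\in\frac{2\pi}{|\Gamma|}\Z+O(\sigma^{-\infty}),
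\]
in the sense of asymptotic series. Moreover $\Theta_\Gamma(\sigma,0)=\sigma$ for every $\Gamma$.
\end{lem}

\begin{proof}
The operator $\D_\alpha$ is self-adjoint and differs from $|D|$ by a pseudodifferential operator of order $-1$ \cite{LS}. Modulo smoothing operators it is the sum of its diagonal blocks on the spaces $L^2(\Gamma)$. So each eigenvalue is within $O(\sigma^{-\infty})$ of an eigenvalue of a block. The large eigenvalues of a block come in pairs, one pair close to each $\xi=2\pi n/|\Gamma|$.

Truncate $Y$ and $W$ at weight $N$, and choose a complex $\sigma=\xi+O(1/n)$ for which $h^{-1}\int_\Gamma Y\,ds=2\pi in$. Then \eqref{eq.ansatz}, cut off to a collar of $\Gamma$, is single-valued and satisfies the boundary condition exactly. By Lemma~\ref{lem.formal}(2), each unit of weight contributes a factor $O(1/n)$. So it satisfies $\Delta u=\alpha u$ with error $O(n^{2-N})$.

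Correcting by the Dirichlet resolvent, we find that its boundary value $F=e^{i\xi s}(1+O(1/n))$ satisfies $\|(\D_\alpha-\sigma)F\|=O(n^{2-N})$. Self-adjointness gives $\im\sigma=O(n^{2-N})$. Since $F$ and $\bar F$ are almost orthogonal, both eigenvalues of the pair are within $O(n^{2-N})$ of $\sigma$. As $N$ is arbitrary, the first assertion follows. The second holds because $\D_0-|D|$ is smoothing.
\end{proof}

\begin{prop}\label{prop.inv}
Let $\Omega$ be simply connected, with boundary not real-analytic. Suppose that $\alpha_1=\widetilde\alpha_1$ on an interval. Then for some component $\Gamma$ of $\partial\tO$, all the means \eqref{eq.cjm} over $\Gamma$ equal those over $\partial\Omega$.
\end{prop}

\begin{proof}
Suppose that $\Theta_{\partial\Omega}\ne\Theta_\Gamma$ for each of the $b$ components $\Gamma$ of $\partial\tO$. Write
\[
\Theta_{\partial\Omega}-\Theta_\Gamma=c_\Gamma(\alpha)\sigma^{-N_\Gamma}+O(\sigma^{-N_\Gamma-1}),
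\]
with $c_\Gamma$ a nonzero polynomial. It vanishes at $0$, so it is not constant. Choose $b+1$ frequencies in $[-1,0]$ on which every $c_\Gamma$ is injective.

Let $n$ be large and as in Theorem~\ref{thm.sheets}. By \eqref{eq.shared}, at each of these frequencies the two domains have a common Steklov eigenvalue $\sigma$ within $1/\ell$ of $\xi_n$. Apply Lemma~\ref{lem.asymp} to both domains. We get $\sigma=\xi_n+O(1/n)$ and, for some $\Gamma$,
\[
c_\Gamma(\alpha)\xi_n^{-N_\Gamma}=\xi_n-\xi+O(n^{-N_\Gamma-1}).
\]
Here $\xi$ is the point of $2\pi\Z/|\Gamma|$ nearest to $\xi_n$, which does not depend on $\alpha$. Two of the frequencies use the same $\Gamma$, and subtracting their equations gives a contradiction for large $n$.

So $\Theta_{\partial\Omega}=\Theta_\Gamma$ for some $\Gamma$. The coefficients of $\alpha^l\sigma^{1-m-2l}$ in \eqref{eq.theta} are the Taylor coefficients of the finite sum $\sum_jc_{j,m}(1+z)^{(j+1)/2-m}$. They determine all the $c_{j,m}$.
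\end{proof}

\subsection{Recovering the curvature}
The invariants \eqref{eq.cjm} can be localized to a level of $V$. Let $\phi_{j,E}(v)=(v-E)^{j+3/2}$. In a monomial of $Y_{2j}$ of weight $m$, the factor $\rho^{2j+1-2m}$ is a nonzero constant times $\phi_{j,E}^{(m+1)}(V)$. Hence
\begin{equation}\label{eq.T}
\int_\Gamma Y_{2j}\,ds=\langle T_j,\phi_{j,E}\rangle,\qquad T_j=\sum_MC_{j,M}\,\partial_v^{m+1}V_*(M\,ds),
\end{equation}
with universal constants $C_{j,M}$. The expansion of \eqref{eq.T} for large $E$ gives all moments of the compactly supported distribution $T_j$, so it determines $T_j$.

Over an interval of regular values, $V$ consists of finitely many monotone arcs. Each has a positive \emph{slope function} $p$, defined by $|V'|=p(V)$.

\begin{lem}\label{lem.top}
On an interval of regular values, $T_j$ is the sum over the monotone arcs of a universal expression
\[
\mathcal P_j[p]=\gamma_j\,p^{2j-2}p^{(4j+1)}+F_j\big(v,p^{-1},p,p',\dots,p^{(4j)}\big),
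\]
where $F_j$ is a polynomial and $\gamma_j\ne0$.
\end{lem}

\begin{proof}
On an arc we have $\partial_s=\pm p\,\partial_v$, and the density of $V_*(M\,ds)$ is $M/p$. The sign is immaterial because $d$ is even. The function $M/p$ is $v^{n_0}$ times an expression of degree $d-1$ in $p$ that contains $d-n$ derivatives in total. So the corresponding term of \eqref{eq.T} contains at most
\[
(m+1)+(d-n)=2d+n_0+1\le4j+1-2e
\]
derivatives of $p$, by Lemma~\ref{lem.formal}(3). This gives the stated form, and shows that $\gamma_j$ may be computed with $R_{2j}$ in place of $Y_{2j}$.

Let $R_{\rm ev}$ and $R_{\rm od}$ be the even and odd parts of $R$ in $h$, and put $g=1/(2R_{\rm ev})$. The Riccati equation gives the classical identities
\[
hg'=2R_{\rm od}\,g,\qquad h^2g'''=4\rho^2g'+2V'g.
\]
Multiplying the linearized equation $2R\,\delta R+h\,\delta R'=\delta V$ by $g$ yields $\delta R+h(g\,\delta R)'=g\,\delta V$. Thus $\delta\int R\,ds=\int g\,\delta V\,ds$.

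Take a periodic function $V$ with constant slope $p>0$ on some arc, and a variation $\delta V$ supported in that arc. There $g=\sum g_j(hp)^{2j}\rho^{-6j-1}$, and the third-order equation gives
\[
g_0=\tfrac12,\qquad 12j\,g_j=(3j-\tfrac52)(3j-\tfrac32)(3j-\tfrac12)\,g_{j-1}.
\]
So $g_j>0$. The variation of the distribution attached to $R_{2j}$ is therefore a nonzero multiple of $\partial_v^{4j+2}\delta V$. Since $\delta p=p\,\partial_v\delta V$, this says that $\gamma_j\neq0$.
\end{proof}

\begin{lem}\label{lem.vdm}
Let $p_1,\dots,p_N$ be smooth positive functions on an interval, distinct at every point, and let $b_1,\dots,b_N$ be nonzero real numbers. If $\sum_ib_i\mathcal P_j[p_i]=0$ for all $j$, then each $p_i$ is real-analytic.
\end{lem}

\begin{proof}
For $0\le j<N$, differentiate the $j$th equation $4(N-j)$ times. This expresses $\sum_ib_ip_i^{2j-2}p_i^{(4N+1)}$ as a rational function of $v$ and lower derivatives. The matrix $(p_i^{2j})$ is an invertible Vandermonde matrix. Solving for the top derivatives gives a nonsingular analytic system of ordinary differential equations for the $p_i$.
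\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tone}]
Take $\Gamma$ from Proposition~\ref{prop.inv}, and restrict $\tV$ to $\Gamma$. Then $T_j/\ell=\widetilde T_j/|\Gamma|$ for all $j$. For $j=0$ this gives
\begin{equation}\label{eq.dist}
V_*ds/\ell=\tV_*ds/|\Gamma|.
\end{equation}

Call an open interval \emph{good} if it consists of regular values of $V$ and $\tV$, and any two slope functions over it are either identical or nowhere equal. The critical values form a closed null set, so every open interval contains a good one.

Let $p_i$ be the distinct slope functions over a good interval. Let $b_i$ be the number of arcs of $V$ with slope function $p_i$, divided by $\ell$, minus the corresponding number for $\tV$, divided by $|\Gamma|$. By Lemmas~\ref{lem.top} and~\ref{lem.vdm}, $p_i$ is analytic whenever $b_i\neq0$. An arc of $V$ with analytic slope function would give an analytic arc of $\partial\Omega$. Hence all $b_i\le0$. But $\sum b_i/p_i=0$ by \eqref{eq.dist}, so all $b_i$ vanish. Thus every arc of $\tV$ over a good interval has the form $V(\pm s+c)$.

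Let $\mathcal J\subset\R^{\mathbb N}$ be the compact set of jets of oriented points of $\partial\Omega$. We have shown that the jet of $\Gamma$ lies in $\mathcal J$ on a dense subset of $\{\tV'\ne0\}$, hence on the closure of that set. This closure is nonempty by \eqref{eq.dist}. It is also open, because every jet in $\mathcal J$ has a nonzero derivative. So all jets of $\Gamma$ lie in $\mathcal J$.

The finite isometry group of $\Omega$ acts freely on the oriented boundary points. Since $\Omega$ is jet-separated, the jet map identifies the quotient homeomorphically with $\mathcal J$. We may therefore lift the path of jets of $\Gamma$. After choosing the orientation of $\partial\Omega$, we obtain a continuous $f:\R\to\R$ with $\tV^{(i)}=V^{(i)}\circ f$ for all $i$. Near any point some $V^{(i+1)}\circ f$ is nonzero. There $f$ is smooth by the inverse function theorem, and differentiating the $i$th identity gives $f'=1$.

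Hence $\Gamma$ is congruent to $\partial\Omega$, with the domain on the same side. After a Euclidean isometry, $\tO$ is $\Omega$ with some holes removed. Any hole would strictly increase the first Dirichlet eigenvalue, so by \eqref{eq.shared} there are none.
\end{proof}

\section{Examples}\label{sec.ex}

\begin{exa}[Analytic domains]
Theorem~\ref{thm.analytic} applies to every ellipse, and to every domain bounded by a nonsingular oval of a real algebraic curve, convex or not. It also applies to the pairs of \cite{HST}. Every interval of negative frequencies therefore contains a frequency whose Steklov spectrum separates such a pair.
\end{exa}

\begin{exa}[Generic smooth domains]\label{exa.generic}
The hypotheses of Theorem~\ref{thm.tone} hold for a residual set of smooth embeddings of the circle. For an integer $C$ and a rational parameter interval, the bounds $|\kappa^{(n)}|\le C^{n+1}n!$ for all $n$ define a closed set with empty interior. So a generic boundary has no analytic arc. Equality of $(\kappa,\kappa',\kappa'',\kappa''')$ at two distinct points is a system of four equations in two unknowns. Equality for the two orientations at one point gives the two equations $\kappa'=\kappa'''=0$ in one unknown. By multijet transversality, neither system has a solution generically.
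\end{exa}

\begin{exa}[An explicit convex domain]
Consider the convex curve whose radius of curvature, as a function of the normal angle, is
\[
2+\cos2\vartheta+\varepsilon\sum_{n\ge2}e^{-2^{n/2}}\cos(2^n\vartheta),
\]
with $\varepsilon\ne0$ small. The series is smooth, and it is nowhere analytic by Hadamard's gap theorem. The curve has two axes of symmetry, and its curvature has exactly four critical points, all nondegenerate and on the axes. So $(\kappa,\kappa')$ determines an oriented point up to symmetry. The domain is jet-separated, and its fundamental tone determines it.
\end{exa}

\begin{remark}
Both proofs recover the curvature of the boundary from the spectrum and then use that a simply connected plane domain is determined by that curvature. Nothing similar determines a flat surface of higher topology, as the examples of \cite{GHW} show.

We have not settled whether all Robin spectra determine an arbitrary smooth domain. The invariants \eqref{eq.cjm} are unchanged when arcs are rearranged at points with equal jets, and \cite{GH} exhibits a related limitation of semiclassical asymptotics. We also leave open the determination of multiply connected domains, and whether the fundamental tone alone determines every analytic simply connected domain.
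\end{remark}

\end{document}
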